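\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Monotonicity of Entropy in a Matching Labor Market Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planner's solution of the discrete time Pissarides--Mortensen model leads to the unimodal map $g(\theta)=(a\theta^{\alpha}-b\theta+d)^{1/\alpha}$. Mendes, Mendes and Sousa Ramos \cite{MMS} found chaotic motion for this map at selected parameter values. We determine how chaos is arranged in parameter space. For every matching elasticity $\alpha\in[1/7,1/3]$, a range that contains all of their examples, and for all admissible values of the other parameters, we prove that: (i) the kneading sequence and the topological entropy are nondecreasing in productivity and in matching efficiency; (ii) a single threshold separates zero entropy from chaos. The proof establishes positive transversality at every periodic critical orbit by a real-variable argument that does not require a symmetric map.
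\end{abstract}

\section*{Introduction}

Smania \cite{Sm} has recently proved the long-standing conjecture that the topological entropy of $|x|^{\ell}+c$ is monotone in $c$ for every real $\ell>1$ (see also \cite{BR}). Earlier proofs of monotonicity, for quadratic maps \cite{MT,Ts} and for families with suitable holomorphic extensions \cite{LSS}, rely on complex analysis. The property can fail in natural-looking unimodal families \cite{Br}. In economics, the map is dictated by first order conditions and usually has neither the symmetry nor the complex structure that these theorems need.

The matching model of the labor market is a case in point. Bhattacharya and Bunzel \cite{BB} reduced its planning problem to a unimodal map and reported chaos, although the published version \cite{BB1} excludes cycles. Mendes, Mendes and Sousa Ramos \cite{MMS} exhibited a chaotic calibration with $\alpha=0.21$, supported by bifurcation diagrams, and computed the entropy of an example with $\alpha=0.15$ from a Markov matrix. The forward dynamics were later studied through inverse limits \cite{MM}, and Lazaryan and Lubik \cite{LL} proved that cycles and chaos exist in a related model. General tests for chaos in unimodal economic models are given in \cite{Mit,DKM}. These works leave open whether chaos, once present, can weaken or disappear as productivity rises.

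We have two objectives: (i) to prove that the symbolic dynamics and the entropy of the model depend monotonically on productivity; (ii) to deduce that the chaotic parameters form a single interval. We achieve both for $1/7\le\alpha\le1/3$. As in \cite{Ts,LSS}, the problem is reduced to the sign of a sum of inverse derivatives. From \cite{Sm} we take the idea of stopping this sum when the orbit first falls below its initial point, and of differentiating it in that point. We control the sum with a two-point inequality, which carries a correction for the asymmetry of the map, and with an identity that counts its jumps.

\section{The Matching Model}

Let $n_t$ denote employment, $v_t$ vacancies and $\theta_t=v_t/(1-n_t)$ labor market tightness. The planner maximizes $\sum_t\beta^t[\phi n_t+z(1-n_t)-cv_t]$ subject to
\[
n_{t+1}=(1-s)n_t+A(1-n_t)^{\alpha}v_t^{1-\alpha}.
\]
Here $\phi$ is productivity, $z<\phi$ the value of leisure, $c$ the cost of a vacancy, $s$ the separation rate and $A$ the efficiency of matching. The interior first order conditions reduce to $\theta_t=g(\theta_{t+1})$, where \cite{BB,MMS}
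\[
g(\theta)=(a\theta^{\alpha}-b\theta+d)^{1/\alpha},\quad
a=\beta(1-s)\in(0,1),\quad b=A\alpha\beta,\quad d=A(1-\alpha)\beta\gamma,
\]
and $\gamma=(\phi-z)/c$. The map has its maximum at $\theta_{\max}=(\alpha a/b)^{1/(1-\alpha)}$ and one positive zero $g_{\max}$. As in \cite{MMS}, we require that $g$ send $[0,g_{\max}]$ into itself. We call such parameters \emph{admissible}.

Put $p=1/\alpha$ and $r=p-1$. The change of variable $y=(\theta/\theta_{\max})^{\alpha}$ conjugates $g$ to
\[
f(y)=\nu-a\Phi(y),\qquad \Phi(y)=\int_1^y(t^r-1)\,dt=\frac{y^p}{p}-y+\frac rp .
\]
The critical point is now $1$, and the critical value is
\begin{equation}\label{nu}
\nu=a(1-\alpha)+\frac{d}{\theta_{\max}^{\alpha}}
=a(1-\alpha)\Big[1+\gamma\Big(\frac{A}{1-s}\Big)^{1/(1-\alpha)}\Big].
\end{equation}
Admissibility means $f(\nu)\ge0$. By convexity of $\Phi$, this says $\nu\le\nu_c$, where $\nu_c$ is the only root of $a\Phi(\nu)=\nu$ above $1$. For fixed $\alpha,a,b$, the admissible values of $d$ therefore form an interval $(0,d_c]$.

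\section{Monotonicity of the Chaotic Dynamics in the Model}

The $n$th symbol of the kneading sequence, $n\ge1$, is $L$, $C$ or $R$ according as $f^n(1)$ is less than, equal to or greater than $1$. Two sequences are compared at their first differing symbol. The order is $L<C<R$ after an even number of $R$'s, and the reverse after an odd number. By chaos we mean positive topological entropy.

\begin{prop}\label{main}
Let $1/7\le\alpha\le1/3$, $0<a<1$ and $b>0$.
\begin{enumerate}
\item[(i)] The kneading sequence and the topological entropy of $g$ are nondecreasing in $d\in(0,d_c]$. Each kneading sequence containing $C$ occurs for at most one $d$.
\item[(ii)] There is $d_\infty\in(0,d_c]$ such that the entropy is zero for $d\le d_\infty$ and positive for $d_\infty<d\le d_c$.
\item[(iii)] If $\alpha\le1/4$ and $a\ge3/4$, then $d_\infty<d_c$, and the entropy at $d_c$ is at least $\frac12\log2$.
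\end{enumerate}
\end{prop}

This result rests on the following transversality property.

\begin{prop}\label{trans}
Let $2\le r\le6$, $0<a<1$ and $ar/p<\nu\le\nu_c$. If the critical point of $f$ has least period $q$, then
\[
\frac{\partial_\nu f^q(1)}{(f^{q-1})'(\nu)}=\sum_{j=0}^{q-1}\frac1{(f^j)'(\nu)}>0 .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{main}, given Proposition \ref{trans}]
We use two facts from \cite{MT}: the entropy of a unimodal map is a nondecreasing function of its kneading sequence, and it is continuous in $C^1$ unimodal families.

Take admissible $\nu_1<\nu_2$. By Proposition \ref{trans}, the critical point cannot keep the same period throughout $[\nu_1,\nu_2]$. So if every symbol is constant on this interval, none of them is $C$. Otherwise let $n$ be the first index whose symbol varies. No earlier symbol is $C$, and the sign $\varepsilon$ of $(f^{n-1})'(\nu)$ is given by the parity of the number of earlier $R$'s. The function $\varepsilon(f^n(1)-1)$ has positive derivative at each of its zeros. Hence it has exactly one zero, is negative before it and is positive after it. The kneading sequence at $\nu_1$ is then strictly smaller than the one at $\nu_2$. This proves (i). Since the entropy is continuous and vanishes for $\nu\le1$, (ii) follows.

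For (iii), write $\delta=f(0)=\nu-ar/p$. When $\delta=p^{1/r}$ we have $\delta<1.6$, so $\nu/\delta>4/3$ and
\[
f(\nu)=\delta-a\nu\big[(\nu/\delta)^r-1\big]<0 .
\]
At $\nu=\nu_c$ we therefore have $\delta<p^{1/r}$, which means $f(\delta)>\delta$. Thus $\delta$ lies below the fixed point $y_*>1$. The images of $[0,1]$ and $[1,y_*]$ both contain $[y_*,\nu_c]$, whose image is $[0,y_*]$. So $f^2$ has a horseshoe with two branches.
\end{proof}

We now prove Proposition \ref{trans}, starting with some estimates on $\Phi$. Let $Sh=h'''/h'-\frac32(h''/h')^2$ be the Schwarzian derivative. For $y>0$, $y\ne1$ and $w=y^r$, differentiation gives
\[
\Sigma:=-\frac{S\Phi}{\Phi'^2}=\frac{ry^{r-2}\big(r-1+(\frac r2+1)w\big)}{(1-w)^4}>0,\qquad
K:=-\frac{\Sigma'}{\Phi'}=\frac{ry^{r-3}B}{(1-w)^6}>0,
\]
where $B=(r-1)(r-2)+4(r^2-1)w+(r+1)(r+2)w^2$.

\begin{lem}\label{calc}
Let $2\le r\le6$.
\begin{enumerate}
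\item[(a)] If $y\ge1/2$, then $K\le4\Sigma/\Phi$.
\item[(b)] If $y<1/2$, then $\Delta:=y^3(1-w)^3(K-4\Sigma/\Phi)\le0.22$.
\item[(c)] If $y>1$ or $\Phi(y)\le1/2$, then $\Phi^3K\ge0.22$.
\end{enumerate}
\end{lem}

\begin{proof}
A substitution in the integral defining $\Phi$ gives
\[
\kappa:=\frac{\Phi\Phi''}{\Phi'^2}=\int_0^1 t\Big(\frac{w}{1+t(w-1)}\Big)^{1-1/r}dt .
\]

\emph{The case $y>1$.} Here $\kappa\le1$, so $\Phi/\Phi'$ increases. Hence $\Phi^4\Sigma$ increases, which is (a). Jensen's inequality gives $2\kappa\ge(3w/(1+2w))^{1-1/r}$. Therefore
\[
\Phi^3K=\frac{\kappa^3B}{r^2w^2}\ge\frac18\cdot\frac{3w}{1+2w}\Big(\frac32+\frac3w\Big)\ge\frac9{32},
\]
which is (c).

\emph{Parts (a) and (b) for $y<1$.} Now $\kappa\le1/2$, so $H:=y(1-w)^2/\Phi=rw/\kappa\ge2rw$. Put $\chi=H-pw\ge(r-1)w$. Then
\begin{align}
\Delta&=\frac{rw}{(1-w)^3}\big[(r-1)(r-2-4\chi)+(r+2)w(pw-2H)\big]\notag\\
&\le\frac{r(r-1)w}{(1-w)^3}(r-2-4\chi).\label{Delta}
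\end{align}
Thus $\Delta\le0$ unless $w<\frac{r-2}{4(r-1)}\le\frac15$, which we assume from now on. By the arithmetic--geometric mean inequality,
\[
\tfrac rp(1-y)(1-w)-\Phi=\tfrac yp\big[1-ry^{r-1}+(r-1)y^r\big]\ge0,
\]
and so
\begin{equation}\label{chi}
\frac{\chi}{p}\ge\frac{y(1-w)}{r(1-y)}-w .
\end{equation}
The function $\Gamma(m)=(1-2^{-m})/m-2^{-m}$ is at least $1/7$ on $[\log_25,6]$. Indeed, $(m+1)2^{-m}+m/7$ is convex there and at most $1$ at both ends (note that $\log_25<7/3$).

If $y\ge1/2$, write $w=2^{-m}$ with $\log_25<m\le r$. Then $r(1/y-1)=r(2^{m/r}-1)\le m$. By (\ref{chi}), $4\chi\ge4p\Gamma(m)\ge4p/7\ge r-2$. This proves (a).

Let $y<1/2$. If $r\le7/3$, then $w<1/16$ and (\ref{Delta}) gives $\Delta<0.08$. If $r\ge7/3$, we insert $y/(1-y)\ge4y^2$ and $w\le4y^22^{-r}$ in (\ref{chi}) to get $\chi\ge4py^2\Gamma(r)\ge4py^2/7$. Maximizing $y^r(r-2-16py^2/7)$ over $y$ yields
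\[
(1-w)^3\Delta\le E(r):=\frac{2r(r-1)(r-2)}{r+2}\Big(\frac{7r(r-2)}{16(r+1)(r+2)}\Big)^{r/2}.
\]
The bounds $\log\frac{r+1}r\le\frac1r$ and $\log\frac{r+2}{r-2}\le\frac2{r-2}+\frac2{r+2}$ give
\[
(\log E)'\ge\frac1{r-1}+\frac1{r-2}-\frac12\log\frac{16}7>0 .
\]
For $r$ in $[7/3,4]$, $[4,5]$ and $[5,6]$, it follows that $\Delta$ is at most, respectively,
\[
8\big(\tfrac7{60}\big)^2\big(\tfrac54\big)^3<0.213,\quad
\tfrac{120}7\big(\tfrac5{32}\big)^{5/2}\big(\tfrac{16}{15}\big)^3<0.201,\quad
30\big(\tfrac3{16}\big)^3\big(\tfrac{32}{31}\big)^3<0.218 .
\]

\emph{Part (c) for $y<1$.} Put $\xi=1-y$. From $r/p-y\le\Phi\le1/2$ we get $\xi\le5/6$ and $r\xi<4$. Let $k$ be the least integer with $\lambda:=kr\xi\ge2$. Then $\lambda<4$, and $k(1-w)<3-w$ because $1-w\le r\xi$. Write $(x)_3=x(x-1)(x-2)$. We have
\[
(1-w)^2K=\frac{d^3}{dy^3}\frac1{1-y^r}=\sum_{j\ge1}(jr)_3\,y^{jr-3}
\ge(kr)_3\,y^{kr-3}\sum_{i\ge0}\Big(1+\frac ik\Big)^3w^i .
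\]
By Jensen's inequality, the last sum is at least
\[
\frac1{1-w}\Big(1+\frac{w}{k(1-w)}\Big)^3\ge\frac1{1-w}\Big(\frac3{3-w}\Big)^3 .
\]
Put $\sigma=\sqrt w$. Bounding $t^{r/2}$ by its chord on $[y,1]$ gives $\Phi\ge\xi(1-\sigma)(2+\sigma)/3$. Hence
\[
\Phi^3K\ge\Pi\Big(\frac{2+\sigma}{(1+\sigma)(3-\sigma^2)}\Big)^3\ge\Big(\frac35\Big)^3\Pi,\qquad
\Pi=\lambda(\lambda-\xi)(\lambda-2\xi)(1-\xi)^{\lambda/\xi-3}.
\]
The second inequality amounts to $1-4\sigma+3\sigma^2+3\sigma^3\ge0$. This polynomial is at least $(1-\sigma)(1-3\sigma)$ for $\sigma\le1/3$, and at least $(1-2\sigma)^2$ otherwise. Finally,
\[
\log\Pi=3\log\lambda-\lambda+\sum_{j\ge1}\Big(\frac3j-\frac{\lambda}{j+1}-\frac{1+2^j}{j\lambda^j}\Big)\xi^j
\]
is concave in $\lambda\in[2,4]$. At $\lambda=2$ all coefficients are positive, so $\log\Pi>0.07$. At $\lambda=4$ the first coefficient is $1/4$, the second is positive and the others exceed $-1/10$, so
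\[
\log\Pi\ge3\log4-4+\frac\xi4-\frac{\xi^3}{10(1-\xi)}\ge3\log4-4-\frac5{36}>0.019 .
\]
Thus $\Phi^3K\ge0.216\cdot1.019>0.22$.
\end{proof}

The equality in Proposition \ref{trans} is the chain rule. For $q=1$ the sum is $1$. For $q=2$, strict concavity gives $f'(\nu)<-1$, so the sum is positive. \emph{From now on $q\ge3$}, which forces $f(\nu)<1<\nu$.

In the coordinate $x=\nu-y$ the map becomes
\[
T(x)=a\Phi(\nu-x),\qquad \omega:=\nu-1<M:=T(0)\le\nu .
\]
It is a convex self-map of $[0,M]$ with $T(\omega)=0$. It decreases on the lap $(0,\omega)$ and increases with slope at most $a$ on the lap $(\omega,M)$. In particular $T(x)<x$ for $x\ge\omega$. Its Schwarzian derivative is negative on both laps, and $0$ and $M$ lie on the critical cycle. We use three standard facts \cite[Chapters II--IV]{dMvS}.

\begin{itemize}
\item A nonrepelling cycle attracts a critical point or an endpoint (Singer). Hence every cycle of $T$ other than the critical one is repelling.
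\item A compact forward invariant set with no critical point and only repelling cycles is uniformly expanding (Ma\~n\'e).
\item Cross-ratios are expanded. For $I=[x_1,x_2]$ put $k_I(x)=(x-x_1)(x_2-x)/|I|$. If $I$ lies in a lap, then
\begin{equation}\label{cross}
k_{T(I)}(Tx)\le|T'(x)|\,k_I(x)\qquad(x\in I).
\end{equation}
\end{itemize}

For a diffeomorphism $h$ write $N_h=-h''/h'$. If $Sh\ge0$, then $|h'|^{-1/2}$ is positive and concave. Consequently
\begin{equation}\label{koebe}
N_h(t)\le\frac2{t-t_1},\qquad N_h(t)\ge-\frac2{t_2-t},
\end{equation}
whenever $h$ is defined on $(t_1,t]$ or on $[t,t_2)$, respectively. This applies to inverse branches of iterates of $T$, also when they are followed by a M\"obius map. For an inverse branch $h$ of $T$ itself and $X=T(x)$, we get $0\le N_h(X)=T''(x)/T'(x)^2\le2/X$.

Let $S=Sh$, where $h$ is the inverse branch through $x$. With $y=\nu-x$ we have $S(X)=a^{-2}\Sigma(y)$ and $S'(X)=-a^{-3}K(y)$. Define
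\[
\Lambda(x)=|S'(X)|-\frac{4S(X)}X,\qquad
\rho(t)=\begin{cases}0.22\,t^{-3}&\text{if }t<\omega\text{ and }T(t)>\nu-\frac12,\\0&\text{otherwise.}\end{cases}
\]
Positive values of $\Lambda$ occur only on the far part of the increasing lap, and they cause a loss in the induction below. The weight $\rho$ moves this loss to a neighborhood of the critical value, where it can be absorbed.

\begin{lem}\label{geom}
\begin{enumerate}
\item[(a)] For both inverse branches, $\rho\le|S'|$ on the domain of the branch.
\item[(b)] If $x<\omega$ or $\omega<x<T(M)$, then $\Lambda(x)\le0$.
\item[(c)] If $t<\omega<T(t)$, then $|(T^2)'(t)|^3\Lambda(Tt)\le\rho(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t_0<\omega$ satisfy $T(t_0)=\omega$. The map $T^2$ decreases strictly on $[0,t_0]$, from $T(M)$ to $0$. If $T(M)<t_0$, then $T^2$ sends $[0,t_0)$ into $(0,t_0)$, and $0$ is not periodic. Hence $t_0\le T(M)\le a(M-\omega)$.

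Where $\rho(t)>0$ we have $t<t_0$, and convexity gives $t/a\le M-T(t)<1/2$. Since $t^3|S'(t)|$ is the value of $\Phi^3K$ at a point where $\Phi=t/a$, Lemma \ref{calc}(c) applies.

(b) By Lemma \ref{calc}(a), it suffices to show $T(M)\le\nu-1/2$. This is clear if $M\le\nu-1/2$. Otherwise $\Phi(\nu)>M>\nu-1/2$. The convex function $\Phi(y)-y+1/2$ is negative at $1$. It is also negative at $1.36$, because $\Phi$ increases with $r$ and $1.36^7<9$. So $\nu>1.36$, and $T(M)\le\Phi(0)\le6/7<\nu-1/2$.

(c) Put $y=\nu-T(t)$. The left side equals $|T'(t)|^3\Delta(y)/y^3$, and convexity gives $t|T'(t)|\le M-T(t)\le y$. Apply Lemma \ref{calc}(a) and (b).
\end{proof}

We next introduce the stopped sums. Put $m_j=1/(T^j)'$. Call $x\in(0,M)$ \emph{descending} if $T^k(x)<x$ for some $k\ge1$. For the least such $k$ set
\[
F(x)=\sum_{j<k}m_j(x).
\]
Then $T^j(x)>x$ for $0<j<k$, so $k$ is locally constant. Every small $x>0$ is descending with $k=q$, and the sum in Proposition \ref{trans} is $F(0+)$.

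Fix a level $\eta\in(0,\omega)$. Let $\tau(x)\ge0$ be the first time at which the orbit of $x$ is in $[0,\eta]$. Call $x\in(0,M)$ \emph{regular} if $\tau(x)<\infty$ and its orbit never meets $0$. For regular $x$ put
\[
W(x)=\sum_{j<\tau(x)}m_j(x),\qquad D(x)=-\sum_{j<\tau(x)}m_j'(x).
\]
Both vanish for $x\le\eta$. For $x>\eta$, with $X=T(x)$ and $x=h(X)$,
\begin{equation}\label{rec}
W(x)=1+h'(X)W(X),\qquad D(x)=D(X)+N_h(X)W(X).
\end{equation}
For an interval $I=[x_1,x_2]$ define $\Theta(I)=\int_Ik_I\rho$ and, if its endpoints are regular,
\[
P(I)=\frac{2\,(W(x_1)-W(x_2))}{|I|}-D(x_1)-D(x_2).
\]
We write $t^{\pm}=\max(\pm t,0)$.

\begin{lem}\label{step}
Let $I$ lie in a lap and have regular endpoints above $\eta$. Let $J=T(I)=[X_1,X_2]$, and suppose that at $X=X_1$ and $X=X_2$
\begin{equation}\label{star}
D(X)+\lambda W(X)\ge0\qquad\text{for }0\le\lambda\le2/X .
\end{equation}
Then, with $\mu=W(X_2)^-/X_2^2$,
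\[
P(I)\le P(J)^+-\Theta(J)\,W(X_1)^++\mu\int_Ik_I(x)\,[T'(x)T(x)]^2\Lambda(x)^+dx .
\]
\end{lem}

\begin{proof}
Let $h:J\to I$ be the inverse branch, and let $W_i,D_i$ be the values at $X_i$. By (\ref{rec}), $P(I)=-\sum_{i=1,2}(D_i+A_iW_i)$, where
\[
A_1=N_h(X_1)-\frac{2|h'(X_1)|}{|I|},\qquad A_2=N_h(X_2)+\frac{2|h'(X_2)|}{|I|}.
\]
Applying (\ref{koebe}) to $h$ and to $1/(h-h(X_i))$ gives
\[
-2/|J|\le A_1\le2/X_1,\qquad 0\le A_2\le2/|J| .
\]
Thus $P(I)=P(J)+\mathcal L(W)$, where the linear form
\[
\mathcal L(V)=-\big(A_1+2/|J|\big)V(X_1)+\big(2/|J|-A_2\big)V(X_2)
\]
is nonincreasing in $V(X_1)$ and nondecreasing in $V(X_2)$.

For smooth $U$, integration by parts gives
\[
U'(x_1)+U'(x_2)+\frac{2\,(U(x_1)-U(x_2))}{|I|}=\int_Ik_IU''' .
\]
Let $V$ be a polynomial of degree at most two and $U=(V\circ T)/T'$. Then the left side is $\mathcal L(V)$, and $U'''=T'^2\,(2SV'+S'V)\circ T$. Taking $V=1$, and using (\ref{cross}) and Lemma \ref{geom}(a), we get $\mathcal L(1)\le-\Theta(J)$. Taking $V=-X^2$, we get $\mathcal L(-X^2)=\int_Ik_I[T'T]^2\Lambda$. Since $\mathcal L(1)=-A_1-A_2$, we also obtain, for every compact interval $I$ in a lap,
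\begin{equation}\label{A1}
A_1\ge\Theta(J)-2/|J| .
\end{equation}

Suppose $W_1>0$. If $W_2\ge W_1$, then $P(I)\le W_1\mathcal L(1)$, because $D_i\ge0$ and $A_2\ge0$. If $W_2<W_1$, then $\mathcal L(W)\le W_1\mathcal L(1)$.

Suppose $W_1\le0\le W_2$. Then both terms $D_i+A_iW_i$ are nonnegative, so $P(I)\le0$.

Suppose $W_1\le0$ and $W_2<0$. Let $V=-\mu X^2$, so that $V(X_2)=W_2$. If $W_1\ge V(X_1)$, then $\mathcal L(W)\le\mathcal L(V)$. Otherwise (\ref{star}) gives
\[
P(I)\le\sum_i\Big(\frac2{X_i}-A_i\Big)W_i\le\sum_i\Big(\frac2{X_i}-A_i\Big)V(X_i)=\mathcal L(V).
\]
The claim follows in every case.
\end{proof}

The next lemma is the central step of the proof.

\begin{lem}\label{ind}
Let $0<\eta_0<\omega$, and suppose $F\ge0$ at all descending points above $\eta_0$. Then for every level $\eta\in[\eta_0,\omega)$ and all regular points:
\begin{enumerate}
\item[(A)] $D(x)\ge0$, and $F'(x)\le0$ if $x>\eta$;
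\item[(B)] $D(x)+2W(x)/(x-\eta)\ge0$ if $x>\eta$;
\item[(C)] $P(I)\le\Theta(I)\,W(x_1)^+$ for $I=[x_1,x_2]$, if $x_1<\omega$ or $x_2<T(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the statements for points with $\tau\le n$ by induction on $n$, for all levels at once. The case $n=0$ is trivial. Note that (A) and (B) imply (\ref{star}).

\emph{Step 1: (A).} The inequality $D(x)\ge0$ follows from (\ref{rec}) and from (\ref{star}) at $T(x)$. If $x>\omega$, then $F=1$ near $x$. If $\eta<x<\omega$, then $-F'(x)$ is the value of $D+N_hW$ at $T(x)$, computed for the level $x$. At that level $\tau(Tx)\le n-1$, so $F'(x)\le0$.

\emph{Step 2: (C) when $x_1>\eta$.} If $x_1<\omega<x_2$, let $h_i$ be the inverse branch through $x_i$ and put $X_i=T(x_i)$. By (\ref{rec}),
\[
-P(I)=\sum_{i=1,2}\Big[D(X_i)+\Big(N_{h_i}(X_i)+\frac{2|h_i'(X_i)|}{|I|}\Big)W(X_i)\Big].
\]
Since $|I|\ge|x_i-\omega|$, applying (\ref{koebe}) to $1/(h_i-\omega)$ on $(0,X_i]$ shows that the coefficient of $W(X_i)$ lies in $[0,2/X_i]$. So $P(I)\le0$.

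Now let $I$ lie in one lap. If $J=T(I)$ satisfies the condition in (C), then Lemma \ref{step} and the induction hypothesis give
\begin{equation}\label{loss}
P(I)\le\mu\int_Ik_I[T'T]^2\Lambda^+ .
\end{equation}
In particular, (\ref{loss}) holds for every $I$ in the increasing lap. By Lemma \ref{geom}(b), its right side vanishes when $I$ also satisfies the condition in (C).

It remains to treat $I\subset(0,\omega)$ with $J\subset(\omega,M)$. Lemma \ref{step} gives $P(I)\le P(J)^+$. We apply (\ref{loss}) to $J$, and then use (\ref{cross}) and Lemma \ref{geom}(c). With $Y(t)=T(T(t))$ and $\mu=W(Y(x_1))^-/Y(x_1)^2$, this gives
\[
P(I)\le\mu\int_Ik_I\,[Y'Y]^2\,(\Lambda^+\circ T)\le\int_Ik_I\,\rho\;\frac{\mu Y^2}{|Y'|}.
\]
The inverse of $Y$ extends to $(0,Y(x_1)]$. So (\ref{koebe}) shows that $Y^2/|Y'|$ is largest where $Y$ is largest, namely at $x_1$. Convexity gives $|T'(x_1)|\ge T(x_1)/(\omega-x_1)>1$. If $\mu>0$, it follows that
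\[
W(x_1)=1+\frac1{T'(x_1)}+\frac{\mu Y(x_1)^2}{|Y'(x_1)|}\ge\max_I\frac{\mu Y^2}{|Y'|}.
\]
This proves (C) for $x_1>\eta$.

\emph{Step 3: (B).} We may assume $W(x)<0$. Let $\hat x=T^k(x)$ be the first iterate below $x$. Then $\hat x>\eta$, since otherwise $W(x)=F(x)\ge0$. For $0\le i<k$, let $h_i$ be the local inverse of $T^{k-i}$ sending $\hat x$ to $T^i(x)$.

If $x>\omega$, then $k=1$, and $h_0$ is increasing and larger than $\eta$ on $(\eta,\hat x]$. If $x<\omega$, we claim that all the $h_i$ extend to $(\eta,x]$ with values in $(\eta,M)$. They can be continued as long as they all exceed $\eta$, because a value $\omega$ would be followed by $0$ and a value $M$ would be preceded by $0$. Suppose that, moving away from $\hat x$, we first meet $h_i(t)=\eta$ at some $t\in(\eta,x]$. Then $T^{k-i}$ maps $[\eta,T^i(x)]$ monotonically onto the interval between $t$ and $\hat x$, and hence into itself. This produces a nonrepelling cycle that stays in $[\eta,M]$, contrary to Singer's theorem. The claim follows.

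Put $\tilde h=1/(h_0-\eta)$, and let $\mathcal H$ be the left side of (B). We have
\[
W(x)=F(x)+h_0'(\hat x)W(\hat x),\qquad D(x)=-F'(x)+D(\hat x)+N_{h_0}(\hat x)W(\hat x).
\]
Since $F(x)\ge0$, $F'(x)\le0$ and $N_{\tilde h}=N_{h_0}+2h_0'/(h_0-\eta)$,
\[
\mathcal H\ge D(\hat x)+N_{\tilde h}(\hat x)W(\hat x).
\]
By (\ref{koebe}), $N_{\tilde h}(\hat x)\le2/(\hat x-\eta)$. So if $W(\hat x)\le0$, then (B) at $\hat x$ gives $\mathcal H\ge0$.

If $W(\hat x)>0$, then $h_0'<0$ and so $x<\omega$. Put $J=[\hat x,x]$ and $I=h_{k-1}(J)$. Write $\tilde h=\psi\circ h_{k-1}$, where $S\psi\ge0$ on $I$. Applying (\ref{koebe}) to $\psi$, and then (\ref{A1}), we get
\[
N_{\tilde h}(\hat x)\ge A_1\ge\Theta(J)-2/|J| .
\]
Step 2 applies to $J$. Since $W(x)<0$ and $|J|<x-\eta$, it yields
\[
\mathcal H\ge D(\hat x)+\Big(\Theta(J)-\frac2{|J|}\Big)W(\hat x)\ge-D(x)-\frac{2W(x)}{|J|}\ge-\mathcal H .
\]
Hence $\mathcal H\ge0$.

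\emph{Step 4: (C) when $x_1\le\eta$.} Here $P(I)=-D(x_2)-2W(x_2)/|I|$. This is zero if $x_2\le\eta$, and nonpositive by (A) and (B) otherwise.
\end{proof}

Lemma \ref{ind} derives the sign of $D$ from that of $F$. The last lemma goes in the other direction.

\begin{lem}\label{count}
At each level $\eta\in(0,\omega)$ almost every point is regular, and
\[
Z(\eta)=1+\int_0^\omega D(x)\,dx
\]
is continuous in $\eta$. If $\eta$ is descending, then $Z(\eta)=G(\eta)F(\eta)$ with $1\le G(\eta)<\infty$.
\end{lem}

\begin{proof}
Let $U_j=\{x\in(0,M):\tau(x)>j\}$. The points whose orbits stay in $[\eta,M]$ form a uniformly expanding set, by Ma\~n\'e's theorem. By compactness, $\sup_{U_j}|m_j|$ decays exponentially. It follows that $T^j$ has uniformly bounded distortion on the components of $U_j$. It also follows that
\[
m_j'(x)=-\sum_{i<j}\frac{T''}{T'^2}(T^ix)\;m_{j-i-1}(T^{i+1}x)
\]
is bounded on $U_j$, uniformly in $j$.

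Let $\eta$ be descending. For a component $I$ of $U_j$, each endpoint of $T^j(I)$ lies on the critical cycle or on the orbit of $\eta$ before its descent. So only finitely many intervals occur as $T^j(I)$. The components of $U_l$ become uniformly short as $l$ grows. Hence, for some $l$, each of these finitely many intervals has a subinterval outside $U_l$. Bounded distortion then gives $|U_{j+l}|\le(1-\varepsilon)|U_j|$ with a fixed $\varepsilon>0$. Therefore $\sum_j|U_j|<\infty$.

The sets $U_j$ shrink as $\eta$ grows, and all small levels are descending. So almost every point is regular at every level, and the series
\[
Z(\eta)=1-\sum_j\int_{U_j\cap(0,\omega)}m_j'
\]
converges locally uniformly in $\eta$. Each term is continuous, and hence so is $Z$.

Again let $\eta$ be descending. Let $G(\eta)$ be the sum of $|m_{\tau(x)}(x)|$ over the points $x\in(0,\omega)$ with $T^{\tau(x)}(x)=\eta$. The point $\eta$ contributes $1$. Each such $x$ is an endpoint of a component of $U_{\tau(x)}$ whose length is comparable to $|m_{\tau(x)}(x)|$. So $G(\eta)<\infty$.

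The functions $m_j\mathbf 1_{U_j}$ are piecewise $C^1$ on $[0,\omega]$ and jump only at these points. On one side of such a point $x$ the orbit is stopped at time $\tau(x)$. On the other side it follows the orbit of $\eta$ until its descent. The latter is the right side exactly when $m_{\tau(x)}(x)>0$. So the jumps at $x$, summed over $j$, equal $|m_{\tau(x)}(x)|F(\eta)$.

Finally, $\sum_jm_j\mathbf 1_{U_j}$ is $0$ at $0$ and $1$ at $\omega$. Apply the fundamental theorem of calculus to each term and add. All the series converge absolutely, and we get $1=G(\eta)F(\eta)-\int_0^\omega D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Let $\eta_*$ be the infimum of the $\eta>0$ such that $F\ge0$ at all descending points above $\eta$. Since $F=1$ wherever $T(x)<x$, we have $\eta_*<\omega$. Suppose $\eta_*>0$. Lemma \ref{ind} gives $Z(\eta_*)\ge1$. By Lemma \ref{count}, $F>0$ at every descending point near $\eta_*$, which contradicts the definition of $\eta_*$.

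So $\eta_*=0$, and Lemma \ref{ind} holds at all levels. Thus $Z\ge1$, and $F(x)>0$ for small $x>0$. By (A) and continuity, $F'\le0$ for small $x>0$. Hence $F(0+)>0$.
\end{proof}

The three parameter sets specified in \cite{MMS} have $(\alpha,a)$ equal to $(0.21,0.81)$, $(0.15,0.75)$ and $(0.2,0.9)$. All three parts of Proposition \ref{main} apply to each of these pairs. So in each case the chaotic values of $d$ form one nonempty interval ending at $d_c$.

Proposition \ref{main} also turns each Markov matrix computation into a statement about all admissible $d$. For example, the word $RLRRC$ studied in \cite{MMS} has entropy $\log\lambda$, where $\lambda\approx1.513$ is the largest root of $\lambda^4-\lambda^3-\lambda^2+\lambda-1$. For given $\alpha,a,b$ this word occurs at no more than one value of $d$. The entropy is at most $\log\lambda$ below that value and at least $\log\lambda$ above it.

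\section{Concluding Remarks}

For $1/7\le\alpha\le1/3$, the complexity of the backward dynamics has unambiguous comparative statics. By (\ref{nu}) and Proposition \ref{main}, over the admissible range the entropy is nondecreasing in productivity $\phi$ and in matching efficiency $A$. It is nonincreasing in the value of leisure $z$ and in the vacancy cost $c$. Periodic windows may occur above the threshold $d_\infty$, but the entropy never falls as $d$ grows.

The result has two limits. First, Lemma \ref{calc} uses both bounds on $\alpha$, and we make no claim for other elasticities. Second, like \cite{MMS}, we study the map defined by the interior first order conditions. Since $f'=\beta(1-s-A\theta^{1-\alpha})$, chaos requires tightness so high that $A\theta^{1-\alpha}$, the number of matches per unemployed worker, exceeds one at some dates. If such states are excluded, then $|f'|<1$ and there are no cycles, in agreement with \cite{BB1}.

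\begin{thebibliography}{99}
\bibitem{BR} M. Benedicks, A. Rodrigues, Topological entropy for power-law unimodal maps, arXiv:2605.12238 (2026).
\bibitem{BB} J. Bhattacharya, H. Bunzel, Chaotic planning solutions in the textbook model of labor market search and matching, Discussion Paper 2003-15, Tilburg University (2003).
\bibitem{BB1} J. Bhattacharya, H. Bunzel, Dynamics of the planning solution in the discrete-time textbook model of labor market search and matching, Economics Bulletin 5(19) (2003) 1--10.
\bibitem{Br} H. Bruin, Non-monotonicity of entropy of interval maps, Physics Letters A 202 (1995) 359--362.
\bibitem{DKM} L. Deng, M. A. Khan, T. Mitra, Continuous unimodal maps in economic dynamics: on easily verifiable conditions for topological chaos, Journal of Economic Theory 201 (2022) 105446.
\bibitem{LL} N. Lazaryan, T. A. Lubik, Global dynamics in a search and matching model of the labor market, Working Paper 17-12, Federal Reserve Bank of Richmond (2017).
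\bibitem{LSS} G. Levin, W. Shen, S. van Strien, Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps, arXiv:1902.06732 (2019).
\bibitem{dMvS} W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer, 1993.
\bibitem{MM} D. A. Mendes, V. M. Mendes, Stability analysis of an implicitly defined labor market model, Physica A 387 (2008) 3921--3930.
\bibitem{MMS} D. A. Mendes, V. M. Mendes, J. Sousa Ramos, Symbolic dynamics in a matching labor market model, arXiv:nlin/0608002 (2006).
\bibitem{MT} J. Milnor, W. Thurston, On iterated maps of the interval, Lecture Notes in Mathematics 1342, Springer, 1988, 465--563.
\bibitem{Mit} T. Mitra, A sufficient condition for topological chaos with an application to a model of endogenous growth, Journal of Economic Theory 96 (2001) 133--152.
\bibitem{Sm} D. Smania, Monotonicity of entropy and density of hyperbolicity for $|x|^\ell+c$ with real critical order $\ell>1$, arXiv:2612.28929 (2026).
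\bibitem{Ts} M. Tsujii, A simple proof for monotonicity of entropy in the quadratic family, Ergodic Theory and Dynamical Systems 20 (2000) 925--933.
\end{thebibliography}

\end{document}
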